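\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\cA{{\mathcal A}}
\def\cT{{\mathcal T}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\def\Mh{M_{\rm hi}}
\def\Ml{M_{\rm lo}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}

\title[Non-existence for a singular porous media equation]{Non-existence of classical solutions to a singular incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible porous media equation with a velocity law of order $\beta>0$. For $0<\beta<2$ we prove that a generic smooth initial datum has no classical solution on any time interval. For $0<\beta\le 1$ the same is true in every Gevrey class of index $\sigma>1/\beta$, and this range is optimal. For all $0<\beta\le2$ the equation is locally solvable within the Gevrey class of index $\sigma\ge1$ if and only if $\sigma\beta\le1$.
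\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of local solutions to an active scalar equation whose constitutive law is even and of positive order. The equation is known to have no Lipschitz solution map. We show that, for most smooth data, it has no classical solution at all.

In the incompressible porous media (IPM) equation a density $\rho$ is transported by a divergence free field obeying Darcy's law $v=-\nabla P-(0,\rho)$. Friedlander, Gancedo, Sun and Vicol \cite{FGSV} replaced $\rho$ in this law by $\Lambda^\beta\rho$, where $\Lambda=(-\Delta)^{1/2}$ and $0<\beta\le2$. The result is the singular IPM (SIPM) equation
\begin{align}
&\partial_t\rho+v\cdot\nabla\rho=0,\qquad \rho(\cdot,0)=\rho_0,\label{eq:1}\\
&v=M\rho=(-\partial_2\psi,\partial_1\psi),\qquad \psi=\partial_1\Lambda^{\beta-2}\rho,\label{eq:2}
\end{align}
which we pose on $\TT^2$. The symbol of $M$ is $m(\xi)=(\xi_1\xi_2,-\xi_1^2)|\xi|^{\beta-2}$.

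The analogous modification of the surface quasi-geostrophic equation has an odd symbol, and is well-posed in Sobolev spaces for $0<\beta<1$ \cite{CCCGW}; see \cite{CJO} for ill-posedness with more singular odd laws. By contrast, the main ill-posedness theorem of \cite{FGSV} states that for $0<\beta<2$, $r>2$ and $s\ge r+1$ the SIPM equation has no locally Lipschitz solution map from $H^s$ to $H^r$. Friedlander, Suen and Wang \cite{FSW} proved local existence in the Gevrey class $G^\sigma$ when $1\le\sigma\le1/\beta$, and extended Lipschitz ill-posedness to Gevrey data for laws of order between $1$ and $2$. Both ill-posedness results come from unstable eigenvalues at the steady state $\sin(ax_2)$, and neither excludes that every smooth datum has a smooth solution. For $\beta=0$, non-existence is known in the critical space $H^2$ \cite{BCM}. For non-hyperbolic first order systems, M\'etivier \cite{Me} and Ndoumajoud and Texier \cite{NT} exclude $H^r$ solutions for suitable $H^s$ data, under a restriction of the form $s<2r-c$ in the general case; see \cite{LMX} for complex scalar equations.

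We prove that for $0<\beta<2$ a generic datum in $C^\infty$, or in any $H^s$, has no solution in $L^\infty(0,T;C^r)$ for any $T>0$ and any $r>1+\beta$. Here ``generic'' is meant in the sense of Baire, and $1+\beta$ is the exponent above which the velocity is Lipschitz. No uniqueness or continuous dependence is assumed, and the data need not be close to a steady state. When $\beta\le1$ the same holds for Gevrey data of any index $\sigma>1/\beta$, which is exactly the complement of the existence range in \cite{FSW}.

The proof uses the following structure. Apart from transport, the linearization of \eqref{eq:1}--\eqref{eq:2} has the symbol
\[
-m(\xi)\cdot\nabla\rho=|\xi|^{\beta-2}\,\xi_1\,(\xi_1\partial_2\rho-\xi_2\partial_1\rho).
\]
The last factor is conserved when $\xi$ is transported by the flow. On $\{\xi_1=0\}$ the derivative of the symbol along the flow is $|\xi|^\beta\partial_1\rho\,\partial_1v_2$. Hence near a point $x_0$ where
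\begin{equation}\label{eq:sign}
\partial_1\rho_0(x_0)\;\partial_1(M\rho_0)_2(x_0)>0,
\end{equation}
a growing wave cannot turn into a decaying one. This is a bracket condition of H\"ormander's type \cite[Ch.~26--28]{Ho}. It will prevent the high frequencies of a rough solution from cancelling the instability carried by a much smoother datum. Since the left side of \eqref{eq:sign} has non-positive mean, the condition never holds everywhere, and the nonlocal equation has to be localized.

In Section~\ref{sec:classical} we prove the non-existence of classical solutions. For $\beta\le1$ we compare a solution with a finite sequence of analytic functions. For $1<\beta<2$ we prove instead that its level curves are smooth. For $\beta=2$ we give an explicit smooth datum without a classical solution.

In Section~\ref{sec:gevrey} we determine, for all $0<\beta\le2$, the Gevrey classes within which the equation is locally solvable. The appendix contains the logarithmic convexity inequality used in both sections.

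\section{Non-existence of classical solutions for the SIPM equation}\label{sec:classical}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2$. For $\sigma\ge1$ and $R>0$, the space $G^\sigma_R$ has the norm $\|e^{R\Lambda^{1/\sigma}}f\|$, and $G^\sigma=\bigcup_{R>0}G^\sigma_R$. Data and solutions are real valued.

\begin{definition}
A classical solution is a distributional solution of \eqref{eq:1}--\eqref{eq:2} which belongs to $L^\infty(0,T;C^r(\TT^2))$ for some $T>0$ and some $r>1+\beta$.
\end{definition}

This includes all solutions in $L^\infty(0,T;H^r)$ with $r>2+\beta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\beta<2$, and let $X$ be $C^\infty(\TT^2)$ or $H^s(\TT^2)$ with $s\ge0$. If $\beta\le1$, we also allow $X=G^\sigma_R$ with any $\sigma>1/\beta$ and $R>0$. Then the set of $\rho_0\in X$ which admit a classical solution is meagre in $X$.
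\end{theorem}

For a classical solution $\partial_t\rho$ is bounded, so $\rho\in C([0,T];C^{r'})$ for $r'<r$ by interpolation. In particular $\nabla\rho$ and $\nabla v$ are continuous in $(x,t)$, with a modulus depending only on $r$ and the norm of $\rho$. For $\beta<2$ fix non-integers $r_n<3$ decreasing to $1+\beta$, and let $\EE_n$ be the set of initial values of solutions on $[0,1/n]$ with $\sup_t\|\rho\|_{C^{r_n}}\le n$. Every datum with a classical solution lies in some $\EE_n$. Each $\EE_n$ is compact in $C^0$ by the Arzel\`a--Ascoli theorem.

We shall use the following form of the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:convex}
Let $S(t),\cA(t):H^k\to L^2$ be bounded operators, with $S$ symmetric and $\cA$ skew-symmetric, and let $S$ be $C^1$ in $t$ as a quadratic form on $H^k$. Let $W\in C^1_tL^2\cap C_tH^k$ solve $W_t=(S+\cA)W+F$. As long as $W\ne0$, the quotient $\nu=\langle SW,W\rangle/\|W\|^2$ satisfies
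\[
\Big|\frac d{dt}\log\|W\|-\nu\Big|\le\frac{\|F\|}{\|W\|},\qquad
\|W\|^2\nu'\ge\|(S-\nu)W\|^2+\langle(S_t+[S,\cA])W,W\rangle-\|F\|^2,
\]
where $\langle[S,\cA]W,W\rangle$ means $2\langle SW,\cA W\rangle$.
\end{lemma}

\subsection{Instability of Gevrey-small perturbations for $0<\beta\le1$}

\begin{proposition}\label{prop:small}
Let $0<\gamma<\beta\le1$, and let $\bar\rho$ be a trigonometric polynomial satisfying \eqref{eq:sign} at $x_0$. Choose $\omega\in\ZZ^2$ with $-m(\omega)\cdot\nabla\bar\rho(x_0)>0$. Then for each $n$ and all sufficiently large integers $N$,
\[
\bar\rho+e^{-N^\gamma}\cos(N\omega\cdot x)\notin\EE_n.
\]
\end{proposition}

Such an $\omega$ exists, of the form $(1,\omega_2)$, because $\partial_1\bar\rho(x_0)\neq0$.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Suppose that for infinitely many $N$ there is a solution $\rho$ as in the definition of $\EE_n$, and put $r=r_n$. Constants below are independent of $N$, and each estimate is asserted for $N$ large. We write $Y\lessapprox Z$ if $Y\le(\log N)^CZ$. A function is called \emph{tame} if it and each of its $x$-derivatives are $\lessapprox1$ in absolute value. Only finitely many derivatives will be used.

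Fix an integer $J\ge2$ with $3\gamma/J<\beta-\gamma$. Set $J'=2J/(2J-1)$, $\eps=N^{-\gamma/J}$, and
\[
\lambda_0=1,\quad\lambda_1=(\log N)^2,\quad\lambda_j=\eps^{-j}\ \ (2\le j\le J+1),\qquad R_j=2^{-j}\eps^2,\quad\tau_j=2^{-j}\eps^3.
\]
Thus $\lambda_J=N^\gamma$. For every $C$ we have
\begin{equation}\label{eq:scales}
\lambda_j^C\exp\big(C(\eps^2\lambda_j)^{J'}-\lambda_{j-1}/8\big)\lessapprox1,\qquad1\le j\le J+1.
\end{equation}
Indeed, $\eps^2\lambda_j\le1$ for $j\le2$, while $(j-2)J'<j-1$ for $3\le j\le J+1$. Fix a small ball $B_0$ centered at $x_0$ such that
\begin{equation}\label{eq:B0}
\partial_1\bar\rho\,\partial_1v_2\ge c>0,\qquad-m(\omega)\cdot\nabla\bar\rho\ge c\qquad\text{on }B_0\times[0,\tau_0],
\end{equation}
and let $B_j=8^{-j}B_0$ be the concentric balls. We prove the following by induction for $0\le j\le J$.

\smallskip
$(H_j)$ \emph{For $0\le t\le\tau_j$ there is a periodic function $\varrho_j(\cdot,t)$, holomorphic and tame in the strip $|\operatorname{Im}x|<R_j$, such that $\|\rho-\varrho_j\|_{L^2(B_j)}\lesssim e^{-\lambda_j/8}$, uniformly in $t$.}

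\smallskip
For $j=0$ we take $\varrho_0=0$. In Steps 1--4 we assume $(H_{j-1})$, where $1\le j\le J+1$, and we write $\lambda=\lambda_j$ and take $0\le t\le\tau_{j-1}$.

\smallskip
\emph{Step 1: splitting the velocity.} Let $\widehat\Theta(\xi)=c_J(\xi_1\xi_2,-\xi_1^2)e^{-|\xi|^{2J}}$ and $\Theta_\ell=\ell^{-2}\Theta(\cdot/\ell)$. For the right choice of $c_J>0$ we have $M=\Mh+\Ml$, where
\[
\Mh f=\int_0^{1/\lambda}\Theta_\ell*f\,\frac{d\ell}{\ell^{1+\beta}},\qquad
\Ml f=\int_{1/\lambda}^\infty\Theta_\ell*f\,\frac{d\ell}{\ell^{1+\beta}}.
\]
The kernel $\Theta$ is even and has mean zero. Hence both operators map $C^2$ to $L^\infty$ uniformly in $\lambda$, and
\begin{equation}\label{eq:hi}
\|\nabla\Mh f\|_{L^\infty}\lesssim\lambda^{1+\beta-r}\|f\|_{C^r}.
\end{equation}
The symbol of $\Mh$ is $(\xi_1\xi_2,-\xi_1^2)e_\lambda(\xi)$, where $e_\lambda(\xi)=\lambda^{\beta-2}e_1(\xi/\lambda)$ and $e_1$ is a smooth positive symbol, equal to $|\xi|^{\beta-2}$ at infinity up to a rapidly decreasing error. Shifting the contour in the Fourier integral gives the standard bound
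\begin{equation}\label{eq:Theta}
|\nabla^k\Theta(x+iy)|\le C_k\exp(-c|x|^{J'}+C|y|^{J'}).
\end{equation}
So for $|y|\le\eps^2$ each derivative of the kernel of $\Ml$ is at most $C\lambda^C\exp(C(\eps^2\lambda)^{J'})$ at $x+iy$. It is $O(|x|^{-2-\beta})$ when $|x|$ exceeds a fixed positive number.

Put $U=\Ml\rho=\Ml\varrho_{j-1}+\Ml(\rho-\varrho_{j-1})$. By these kernel bounds, $(H_{j-1})$ and \eqref{eq:scales}, $U$ is tame for $\operatorname{Re}x\in7B_j$, $|\operatorname{Im}x|<R_{j-1}$. In the whole strip, $U$ and its derivatives are $O(\exp N^C)$.

\smallskip
\emph{Step 2: an analytic comparison function.} Let $\chi_0\in C^\infty(\TT^2)$ equal $1$ on $5B_j$ and vanish off $6B_j$. Let $\chi=\chi_0*\eps^{-4}\varphi(\cdot/\eps^2)$, where $\varphi=c\exp(-\cosh x_1-\cosh x_2)$ has integral one. Then $\chi$ is holomorphic with bounded derivatives for $|\operatorname{Im}x|\le\eps^2$. In this strip, $\chi$ for $\operatorname{Re}x\notin7B_j$ and $1-\chi$ for $\operatorname{Re}x\in4B_j$ are $O(\exp(-e^{c/\eps^2}))$, together with their derivatives. Therefore $\chi U$ is tame in the whole strip $|\operatorname{Im}x|<R_{j-1}$. We regard it as a given field and solve
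\begin{equation}\label{eq:comp}
\partial_t\varrho+V\cdot\nabla\varrho=0,\qquad V=\chi U+\Mh\varrho,\qquad\varrho(\cdot,0)=\bar\rho.
\end{equation}
Let $R(t)=R_{j-1}-t/(2\eps)$, so that $R(\tau_{j-1})=R_j$, and let $|f|_k=\sum_{\xi\in\ZZ^2}\langle\xi\rangle^ke^{R(t)\langle\xi\rangle}|\hat f(\xi)|$. Since $\beta\le1$, the Galerkin approximations of \eqref{eq:comp} satisfy
\[
\frac d{dt}|\varrho|_k\le\Big(-\frac1{2\eps}+C_k|\chi U|_k+C_k|\varrho|_k\Big)|\varrho|_{k+1},\qquad k\ge1.
\]
As $|\chi U|_k\lessapprox1$, these norms do not increase. In the limit we obtain a solution on $[0,\tau_{j-1}]$, holomorphic with bounded derivatives for $|\operatorname{Im}x|<R_j$. The functions $V$ and $\partial_t\varrho$ are tame.

Let $w=\rho-\varrho$, so that $\|w\|_{C^r}\lesssim1$. We have $V=v-\Mh w-(1-\chi)U$ and $\nabla\varrho=\nabla\bar\rho+o(1)$. Thus \eqref{eq:B0} and \eqref{eq:hi} give
\begin{equation}\label{eq:kappa}
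|\partial_1\varrho|\ge c,\qquad\kappa:=\partial_1V_2/\partial_1\varrho\ge c\qquad\text{on }4B_j.
\end{equation}

\smallskip
\emph{Step 3: the weighted difference.} Fix a smooth $\phi_0:\TT^2\to[-1,0]$ which equals $0$ on $\frac32B_j$ and $-1$ off $2B_j$. Let $\phi$ solve $\phi_t+V\cdot\nabla\phi=0$ with datum $\phi_0$. Since $V$ is tame and $t\le\eps^3$, the function $\phi$ has bounded $x$-derivatives, equals $0$ on $B_j$, and equals $-1$ off $3B_j$. The function $W=e^{\lambda\phi}w$ obeys $\|W\|\lesssim1$ and
\[
W_t+V\cdot\nabla W=PW+F_0,
\]
where
\[
P=-\nabla\varrho\cdot e^{\lambda\phi}\Mh e^{-\lambda\phi},\qquad
F_0=-e^{\lambda\phi}\big(\Mh w\cdot\nabla w+(1-\chi)U\cdot\nabla\rho\big).
\]
We claim that
\begin{equation}\label{eq:F0}
\|F_0\|\lesssim\|W\|+e^{-\lambda}.
\end{equation}
The second term of $F_0$ is $O(e^{-\lambda})$ by the properties of $\chi$ and $\phi$, since $U$ is bounded on $\TT^2$. For the first, take $c$ as in \eqref{eq:Theta} and put
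\[
w^*(x)=\sup_{0<\ell\le1/\lambda}\int_{\RR^2} e^{-c|z|^{J'}}|w(x-\ell z)|\,dz.
\]
For $0<\ell\le1/\lambda$ we have $|\Theta_\ell*w|\lesssim\min(\ell^{1+\beta},w^*)$. Splitting the integral defining $\Mh$ at $\ell$, and mollifying $\nabla w$ at scale $\ell$, we get
\[
|\Mh w|\lesssim\min(\lambda^{-1},\ \ell+\ell^{-\beta}w^*),\qquad|\nabla w|\lesssim\ell^\beta+\ell^{-1}w^*.
\]
The choice $\ell=\min(\lambda^{-1},(w^*)^{1/(1+\beta)})$ gives $|\Mh w||\nabla w|\lesssim w^*$. Since $e^{\lambda(\phi(x)-\phi(x-\ell z))}\le e^{C|z|}$ and $J'>1$, the function $e^{\lambda\phi}w^*$ is bounded by a multiple of the Hardy--Littlewood maximal function of $W$. This proves \eqref{eq:F0}.

Let $\Sigma^k$ be the class of symbols with $|\partial_x^a\partial_\xi^bp|\lessapprox(\lambda+|\xi|)^{k-|b|}$, and let $\Psi^k=\Op(\Sigma^k)$. We use the standard calculus \cite[Ch.~18]{Ho}, which is uniform in $\lambda\ge1$. Operators in $\Psi^0$ have $L^2$ norm $\lessapprox1$. Products and adjoints are given by products and conjugates of symbols, and commutators by Poisson brackets, in each case up to an error of one order less. We claim that
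\begin{equation}\label{eq:P}
P-\Op(p)\ \text{ and }\ \partial_t(P-\Op(p))\ \text{ belong to }\lambda\Psi^0,
\end{equation}
where
\[
p=e_\lambda(\xi)\,\xi_1\,q\in\Sigma^\beta,\qquad q=\xi_1\partial_2\varrho-\xi_2\partial_1\varrho.
\]
Indeed, the symbol of $e^{\lambda\phi}\Mh e^{-\lambda\phi}-\Mh$ is
\[
\lambda\int_0^{1/\lambda}s_\ell(x,\ell\xi)\,\frac{d\ell}{\ell^\beta},\qquad
s_\ell(x,\xi)=\int\Theta(z)\,\frac{e^{\lambda(\phi(x)-\phi(x-\ell z))}-1}{\lambda\ell}\,e^{-iz\cdot\xi}\,dz.
\]
By \eqref{eq:Theta}, each $\partial_x^as_\ell(x,\cdot)$ is bounded in the Schwartz class. Also $\partial_x^as_\ell(x,0)=O(\lambda\ell)$, because $\int z\Theta=0$. Thus $|\partial_x^as_\ell(x,\ell\xi)|\lesssim\ell(\lambda+|\xi|)\langle\ell\xi\rangle^{-4}$, while for $|b|\ge1$ we have $|\partial_x^a\partial_\xi^b[s_\ell(x,\ell\xi)]|\lesssim\ell^{|b|}\langle\ell\xi\rangle^{-|b|-4}$. Integration in $\ell$ gives a symbol in $\lambda\Sigma^{\beta-1}\subset\lambda\Sigma^0$. The time derivative is treated in the same way, as $\phi_t$ and $\varrho_t$ are tame. This proves \eqref{eq:P}.

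\smallskip
\emph{Step 4: growth persists once it has started.} We apply Lemma~\ref{lem:convex} with
\[
S=\tfrac12(P+P^*),\qquad\cA=\tfrac12(P-P^*)-V\cdot\nabla-\tfrac12\dv V,\qquad F=F_0+\tfrac12(\dv V)W.
\]
Since $p$ is real and $\beta\le1$, both $S-\Op(p)$ and $\cA+V\cdot\nabla$ lie in $\lambda\Psi^0$, and $S\in\Psi^1$. It follows that
\[
S_t+[S,\cA]\in\Op(\dot p)+\lambda\Psi^0,
\]
where the dot stands for $\partial_t+V\cdot\nabla_x-\sum_i(\partial_iV\cdot\xi)\partial_{\xi_i}$. Equation \eqref{eq:comp} gives $\dot q=-(\dv V)q$. Moreover $\dot e_\lambda/e_\lambda\in\Sigma^0$, and on $4B_j$
\[
\dot\xi_1=\kappa q-(\partial_1V_1+\kappa\,\partial_2\varrho)\xi_1.
\]
Let $\chi_1\in C_c^\infty(4B_j)$ equal $1$ on $3B_j$. By \eqref{eq:kappa},
\[
\chi_1^2\dot p=a^2+bp,\qquad a=\chi_1\sqrt{\kappa e_\lambda}\,q\in\Sigma^{\beta/2},\qquad b\in\Sigma^0.
\]
Hence $\chi_1^2\Op(\dot p)\in\Op(a)^*\Op(a)+\Op(b)S+\lambda\Psi^0$. We also have $\|(1-\chi_1^2)W\|_{H^1}\lesssim e^{-\lambda}$. Therefore, whenever $\|W\|\ge e^{-\lambda/2}$,
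\[
-\langle(S_t+[S,\cA])W,W\rangle\lessapprox\|SW\|\|W\|+\lambda\|W\|^2,\qquad\|F\|\lessapprox\|W\|.
\]
As $\|SW\|\le\|(S-\nu)W\|+|\nu|\|W\|$, at such times Lemma~\ref{lem:convex} yields
\begin{equation}\label{eq:nu}
\Big|\frac d{dt}\log\|W\|-\nu\Big|\lessapprox1,\qquad-\nu'\lessapprox|\nu|+\lambda.
\end{equation}
Suppose that $\|W(t_0)\|\ge e^{-\lambda/2}$ and $\nu(t_0)\ge\lambda/\eps$. As long as $\nu\ge\nu(t_0)/2$, the norm of $W$ increases and $-\nu'\lessapprox\nu$. The time interval has length at most $\eps^3$, so $\nu\ge(1-o(1))\nu(t_0)$ up to time $\tau_{j-1}$. Consequently
\begin{equation}\label{eq:growth}
\log\|W(t_0)\|+\tfrac9{10}\,\nu(t_0)\,(\tau_{j-1}-t_0)\le\log\|W(\tau_{j-1})\|\le C.
\end{equation}

\smallskip
\emph{Step 5: the induction.} Let $j\le J$. Then $\|W(0)\|\le Ce^{-N^\gamma}<e^{-\lambda/2}$. Suppose that $\|W\|$ reaches $e^{-\lambda/8}$ by time $\tau_j$. By the mean value theorem and \eqref{eq:nu}, there is $t_0\le\tau_j$ with $\|W(t_0)\|\ge e^{-\lambda/2}$ and $\nu(t_0)\ge\lambda/(3\tau_j)$. Since $\tau_{j-1}=2\tau_j$, \eqref{eq:growth} first gives only a bound at the threshold $e^{-\lambda/2}$, so we use the lower bound on $\nu$ from a later time. If $t_1\in[t_0,\tau_j]$ is the time at which $e^{-\lambda/8}$ is reached, then $\frac d{dt}\log\|W\|\ge\frac9{10}\nu(t_0)$ on $[t_1,\tau_{j-1}]$ by Step 4, and so
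\[
C\ge\log\|W(\tau_{j-1})\|\ge-\frac\lambda8+\frac{3\lambda}{10}.
\]
This is false for large $N$. Thus $\|W\|\le e^{-\lambda/8}$ on $[0,\tau_j]$. As $W=w$ on $B_j$, $(H_j)$ holds with $\varrho_j=\varrho$.

\smallskip
\emph{Step 6: the contradiction.} Let $j=J+1$, so that $N^\gamma\ll\lambda$ and $\lambda/\eps\ll N^\beta$. Now
\[
W(0)=e^{-N^\gamma}e^{\lambda\phi_0}\cos(N\omega\cdot x),\qquad\|W(0)\|\simeq e^{-N^\gamma}\gg e^{-\lambda/2}.
\]
The symbol of $\Mh$ is even and uniformly Lipschitz, and it equals $(1+o(1))N^\beta m(\omega)$ at $N\omega$. Since $\|\nabla e^{\lambda\phi_0}\|\lesssim\lambda$, we obtain
\[
\|SW(0)+N^\beta(m(\omega)\cdot\nabla\bar\rho)W(0)\|=o(N^\beta)\|W(0)\|.
\]
The weight $e^{\lambda\phi_0}$ equals $e^{-\lambda}$ off $B_0$, so \eqref{eq:B0} gives $\nu(0)\ge cN^\beta$. Then \eqref{eq:growth} with $t_0=0$ reads $-N^\gamma+cN^{\beta-3\gamma/J}\le C$. This contradicts the choice of $J$.
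\end{proof}

\subsection{Regularity of the level curves for $1<\beta<2$}

For $\beta>1$ the construction in Step 2 is no longer available. We use instead the density as a coordinate, as is done for the stable IPM equation in \cite{BCSW}, and we measure regularity along the level curves, in the spirit of Chemin's work on vortex patches \cite{Ch}. The linearization below is a one-directional variant of Bony's paralinearization \cite{Bo}.

Let $\rho$ be a classical solution whose datum satisfies \eqref{eq:sign}. The equation is invariant under translations, the addition of constants, and $x_1\mapsto-x_1$. So we may assume
\begin{equation}\label{eq:normal}
x_0=0,\qquad\rho_0(0)=0,\qquad\partial_1\rho_0(0)>0,\qquad\partial_1v_2(0,0)>0.
\end{equation}
For small $t\ge0$ and $p=(y,z)$ near $0$, define $h(p,t)$ by $\rho(h(p,t),y,t)=z$. Then $h$ has the spatial regularity of $\rho$, $h_z>0$, and
\begin{equation}\label{eq:h}
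h_t=v_1-v_2h_y=-\partial_y\big[\psi(h,y,t)\big].
\end{equation}
We write $h_0=h(\cdot,0)$, and $\xi=(\eta,\zeta)$ for the variable dual to $p$.

\begin{proposition}\label{prop:large}
Let $1<\beta<2$ and let $\rho$ be a classical solution satisfying \eqref{eq:normal}. Suppose that the wave front set of $h_0$ over $p=0$ is contained in $\{\eta\zeta<0\}$. Then for every $k$ there is a neighborhood of $0$ in which $h_0$ is $C^k$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Put $a=\beta-1\in(0,1)$ and $\delta=(2-\beta)/6$. A \emph{cutoff} is a function in $C_c^\infty(\RR^2\times[0,\infty))$ which equals $1$ near the origin. Consider the property
\[
(P_s)\qquad\langle D_y\rangle^s(\chi h)\in L^2_tH^a\quad\text{for some cutoff }\chi.
\]
It passes to all cutoffs of small enough support, and $(P_0)$ holds. In Steps 1--4 we show that $(P_s)$ implies $(P_{s+\delta})$.

\smallskip
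\emph{Step 1: a contour equation.} Let $A^0=\nabla h(0,0)$, and let $\eps_0>0$ be small in terms of $A^0$ and $\beta$. Multiply $h-A^0\cdot p$ by a bump function in $p$ at a small scale, and then restrict to a short time interval. This gives a compactly supported $f$ with
\[
f\in C_tC^2,\qquad f_t\in C_tC^0,\qquad\|\nabla f\|_{L^\infty}\le\eps_0,\qquad\langle D_y\rangle^sf\in L^2_tH^a.
\]
We redefine $h=A^0\cdot p+f$ on all of $\RR^2$, which changes nothing near the origin, and we put $A=\nabla h$. The map $\Phi(p)=(h(p),y)$ is a bi-Lipschitz $C^2$ diffeomorphism of $\RR^2$. Its inverse is $x\mapsto(x_2,\tilde\rho(x))$, where $\tilde\rho=\rho$ near the origin, and $\partial_1\tilde\rho\,dx=dp$.

Let $\widehat G$ be smooth, positive, even, and equal to $|\xi|^{\beta-2}$ for $|\xi|\ge1$. Then $|\nabla^kG(x)|\lesssim|x|^{-\beta-k}$, with rapid decay at infinity, and $\psi=G*\partial_1\rho$. Near the origin $G*\partial_1(\rho-\tilde\rho)$ is smooth in $x$, uniformly in $t$. So it agrees there with a function $g(x,t)$ which is bounded in $t$ with values in $C_c^\infty$. Write $\delta_qh(p)=h(p)-h(p-q)$ and suppress $t$. Near the origin \eqref{eq:h} becomes
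\begin{equation}\label{eq:contour}
h_t=-\partial_y\FF[h],\qquad\FF[h](p)=\int_{\RR^2}G(\delta_qh(p),q_1)\,dq+g(h(p),y).
\end{equation}

\smallskip
\emph{Step 2: linearization.} Let $\Delta_N$ be a Littlewood--Paley projection in $y$ alone, to $|\eta|\simeq N$. Let $S_K$ be a smooth projection to $|\eta|\le2K$ whose symbol is $1$ for $|\eta|\le K$. For a small $\mu>0$ and large dyadic $N$ put
\[
K=N^{1-\mu},\qquad\theta=f-S_Kf.
\]
Then $\|\theta\|_{W^{1,\infty}}\lesssim K^{-1}$, $\|\theta\|_{L^2_tH^a}\lesssim K^{-s}$ and $\|\theta\|_{L^2_tH^1}\lesssim1$. By interpolation we may fix $\mu<1-a$, depending on $s$, so that
\begin{equation}\label{eq:theta}
N^\mu\|\theta\|_{L^2_tH^{a+\mu}}\lesssim N^{-s+\delta}.
\end{equation}
Since $\|\delta_qu\|\lesssim\min(1,|q|^{a+\mu})\|u\|_{H^{a+\mu}}$, we have for every $u$
\begin{equation}\label{eq:besov}
\int_{\RR^2}|q|^{-1-\beta}\|\delta_qu\|\,dq\lesssim\|u\|_{H^{a+\mu}}.
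\end{equation}

All the arguments of $G$ in the integrals over $q$ below have size comparable to $|q|$. Taylor's formula at $h$ gives $\FF[h]=\FF[h-\theta]+L\theta+Q$, where
\[
L\theta=\int\partial_1G(\delta_qh,q_1)\,\delta_q\theta\,dq+\partial_1g(h,y)\,\theta,\qquad
|Q|\lesssim\int\frac{|\delta_q\theta|^2}{|q|^{2+\beta}}\,dq+|\theta|^2.
\]
By $|\delta_q\theta|\lesssim|q|/K$ and \eqref{eq:besov}, we have $\|Q\|\lesssim K^{-1}\|\theta\|_{H^{a+\mu}}$. Also $|\partial_y^k\delta_q(h-\theta)|\lesssim K^k|q|$, so that $|\partial_y^k\FF[h-\theta]|\lesssim K^k$ for all $k$. Thus, near the origin,
\begin{equation}\label{eq:lin}
\theta_t+\partial_y(L\theta+Q)=Z:=-S_Kf_t-\partial_y\FF[h-\theta],\qquad|\partial_y^kZ|\lesssim K^{k+1}.
\end{equation}

Next let $\Gamma(p,q)=\partial_1G(\delta_qh(p),q_1)-\partial_1G(A(p)\cdot q,q_1)$. As $h\in C^2$, we have $|\Gamma|\lesssim|q|^{-\beta}$ and $|\nabla_q\Gamma|\lesssim|q|^{-1-\beta}$, with rapid decay at infinity. We split $L=\cT+b+\cR$, where
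\begin{gather*}
\cT\theta=\int\partial_1G(A(p)\cdot q,q_1)\,\delta_q\theta\,dq,\qquad b=\int\Gamma\,dq+\partial_1g(h,y),\\
\cR\theta=-\int\Gamma(p,q)\,\theta(p-q)\,dq.
\end{gather*}
We treat the three terms in turn.

For $\cR$, write $\theta(p-q)=\partial_{q_1}\delta_q(\partial_y^{-1}\theta)(p)$ and integrate by parts. Then \eqref{eq:besov} gives $\|\cR\theta\|\lesssim K^{-1}\|\theta\|_{H^{a+\mu}}$.

For $b$, the oddness of $\partial_1G$ gives
\[
\int\Gamma\,dq=\lim_{\ell\to0}\int_{x\notin\Phi(B(p,\ell))}\partial_1G(\Phi(p)-x)\,\partial_1\tilde\rho(x)\,dx.
\]
The excluded set differs from an ellipse centered at $\Phi(p)$ by a set of area $O(\ell^3)$, which contributes $O(\ell^{2-\beta})$. So the limit is $\partial_1(G*\partial_1\tilde\rho)(\Phi(p))$, and $b=v_2\circ\Phi$ near the origin. In particular $\nabla b$ is continuous there, and by \eqref{eq:normal}
\[
b_*:=\partial_zb(0,0)=(h_z\,\partial_1v_2)(0,0)>0.
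\]

For $\cT$, the substitution $x=(A\cdot q,q_1)$ shows that its symbol is $-i\zeta\,e(A(p),\xi)$, where
\[
e(A,\xi)=A_2^{-2}\,\widehat G(\zeta/A_2,\ \eta-A_1\zeta/A_2)\simeq\langle\xi\rangle^{\beta-2}.
\]
For $A$ near $A^0$ we expand in a real Fourier series in $A$ and write
\begin{equation}\label{eq:series}
e(A,\xi)=\sum_kc_k(A)e_k(\xi),
\end{equation}
where $\|c_k\|_{C^1}\le1$ and the $e_k$ are symbols of order $\beta-2$ with summable seminorms.

\smallskip
\emph{Step 3: localization.} Let $\eps_1>0$ be small in terms of $A^0$, $b_*$ and $\beta$. Choose $d>0$ so small that on $[-d,d]^2\times[0,d]$ all the preceding identities hold and $|\partial_zb-b_*|\le\eps_1$. Redefine $b$ outside $[-d,d]^2$ by composing it with the nearest point projection onto this square. Take a cutoff $\chi$ supported in $(-d,d)^2\times[0,d)$. If its support is small, the hypothesis on $h_0$ ensures that the Fourier transform of $\chi f|_{t=0}$ decreases rapidly on $\{\eta\zeta\ge0\}$. These choices do not depend on $N$.

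The function $u=\Delta_N(\chi\theta)$ is supported in $|z|<d$. We claim that
\begin{equation}\label{eq:u}
u_t+b\,u_y+\cT u_y=F,\qquad\|F\|_{L^2_tL^2}\lesssim N^{-s+\delta}.
\end{equation}
To see this, apply $\Delta_N\chi$ to \eqref{eq:lin}. The term $\Delta_N(\chi Z)$ is $O(N^{-\infty})$, because $K=N^{1-\mu}$. The terms containing $Q$ and $\cR\theta$ are $O(NK^{-1}\|\theta\|_{H^{a+\mu}})$ in $L^2$. Commuting $\chi$ with $\partial_t$ and $\partial_y$ costs $O(\|\theta\|_{H^a})$. By \eqref{eq:series}, commuting $\chi$ with $\cT$ costs $O(N\|\theta\|_{H^{a-1}})=O(NK^{-1}\|\theta\|_{H^a})$. Finally, the commutator of $\Delta_N\partial_y$ with a Lipschitz function is bounded on $L^2$ uniformly in $N$. Applied to $b$ and to the $c_k(A)$, this costs $O(\|\theta\|_{H^a})$. Now \eqref{eq:theta} gives \eqref{eq:u}.

\smallskip
\emph{Step 4: a subelliptic estimate.} Let $H$ be the skew-symmetric multiplier in $z$ with symbol $i\vartheta(\zeta)$, where
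\[
\vartheta(\zeta)=\zeta(N^2+\zeta^2)^{\frac\beta2-1},\qquad
\vartheta'(\zeta)=\big(N^2+(\beta-1)\zeta^2\big)(N^2+\zeta^2)^{\frac\beta2-2}>0.
\]
Set $I(t)=\langle Hu_y,u\rangle$. The operator $H\partial_y$ is symmetric, with symbol $-\eta\vartheta(\zeta)$, and so
\[
I'=2\langle Hu_y,\,-\cT u_y-bu_y+F\rangle.
\]
For $|\eta|\simeq N$, the ratio of $-\eta\zeta e(A^0,\xi)$ to $-\eta\vartheta(\zeta)$ lies between two positive constants. By \eqref{eq:series}, replacing $A$ by $A^0$ changes $\cT u_y$ by at most $C\eps_0\|Hu_y\|$ in $L^2$, with $C$ depending only on $A^0$ and $\beta$. Hence
\[
\langle Hu_y,-\cT u_y\rangle\ge c\|Hu_y\|^2.
\]
The kernel $k_N$ of $H$ is the derivative of a one-dimensional Bessel kernel of order $2-\beta$. The function $-zk_N(z)$ has Fourier transform $\vartheta'$ and, by scaling, $L^1$ norm $CN^{\beta-2}$. The kernel of $[b,H]$ is $(b(y,z)-b(y,z'))k_N(z-z')$. Schur's test therefore gives
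\[
-2\langle Hu_y,bu_y\rangle=-\langle[b,H]u_y,u_y\rangle\ge b_*\langle\vartheta'(D_z)u_y,u_y\rangle-C\eps_1N^\beta\|u\|^2.
\]
Using $\vartheta'$ for $|\zeta|\le N$ and $\vartheta^2$ for $|\zeta|\ge N$, we find that for $|\eta|\simeq N$
\[
\eta^2(\vartheta^2+\vartheta')\gtrsim N^{2-\beta}(N+|\zeta|)^{2a}\ge N^\beta.
\]
For $\eps_1$ small we conclude that
\begin{equation}\label{eq:I}
I'\ge cN^{2-\beta}\|u\|_{H^a}^2-C\|F\|^2.
\end{equation}

Since $K=N^{1-\mu}$, we have $u=\Delta_N(\chi f)+O(N^{-\infty})$ in $H^1$, uniformly in $t$. The symbol $-\eta\vartheta(\zeta)$ is positive on $\{\eta\zeta<0\}$, so our choice of $\chi$ gives $I(0)\ge-O(N^{-\infty})$. Also $I(d)=0$. Integrating \eqref{eq:I} and recalling that $2-\beta=6\delta$, we obtain
\[
\|\Delta_N(\chi f)\|_{L^2_tH^a}\lesssim N^{-s-2\delta}.
\]
Summation over dyadic $N$ proves $(P_{s+\delta})$.

\smallskip
\emph{Step 5: the trace at $t=0$.} We now have $(P_s)$ for all $s$. For a cutoff of small enough support,
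\[
\|\Delta_N(\chi h)|_{t=0}\|^2\lesssim\|\Delta_N(\chi h)\|_{L^2_tL^2}\,\|\partial_t(\chi h)\|_{L^2_tL^2}\lesssim N^{-s}.
\]
By hypothesis the Fourier transform of $\chi h|_{t=0}$ decreases rapidly in a conic neighborhood of $\{\eta=0\}$. Hence $\chi h|_{t=0}\in H^{s/3}$, and $s>0$ is arbitrary.
\end{proof}

\subsection{Generic non-existence for $0<\beta<2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that trigonometric polynomials satisfying \eqref{eq:sign} at some point are dense in $X$. Take any trigonometric polynomial $\rho_0$ and a point where it is maximal, say $x_0=0$. There $\partial_1\rho_0=0$. Adding $\alpha_1\sin x_1+\alpha_2\sin2x_1$ changes the two factors in \eqref{eq:sign} by
\[
(\alpha_1+2\alpha_2,\ -\alpha_1-2^{1+\beta}\alpha_2).
\]
This linear map is invertible, as $\beta>0$. So there are arbitrarily small $\alpha_1,\alpha_2$ for which \eqref{eq:sign} holds.

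The set $\EE_n\cap X$ is closed in $X$, and it suffices to show that its interior is empty. If not, the interior contains a trigonometric polynomial $\bar\rho$ satisfying \eqref{eq:sign}.

Let $\beta\le1$. Choose $0<\gamma<\beta$, with $\gamma>1/\sigma$ if $X=G^\sigma_R$. Then $e^{-N^\gamma}\cos(N\omega\cdot x)\to0$ in $X$, which contradicts Proposition~\ref{prop:small}.

Let $1<\beta<2$. For some integer $k\ge4$, the set $\EE_n$ contains all smooth functions in an open $C^k$ ball around $\bar\rho$. Being closed in $C^0$, it contains the whole ball, so every datum in the ball has a classical solution. Normalize $\bar\rho$ as in \eqref{eq:normal}, and define $\bar h$ near $0$ by $\bar\rho(\bar h(p),y)=z$. Let $\chi(p)$ be a bump function of small support, equal to $1$ near $0$, and set
\[
h_0=\bar h+\alpha\,\chi(p)\,|y-z|^{k+1/2}.
\]
For small $\alpha>0$, the relation $\rho_0(h_0(p),y)=z$ defines a function $\rho_0$ near the origin, which extends by $\bar\rho$ to $\TT^2$. By the inverse function theorem $\rho_0\to\bar\rho$ in $C^k$ as $\alpha\to0$. So for small $\alpha$ the datum $\rho_0$ has a classical solution, which satisfies \eqref{eq:normal}. The wave front set of $h_0$ contains only the directions $\pm(1,-1)$, and $h_0$ is not $C^{k+1}$ in any neighborhood of $0$. This contradicts Proposition~\ref{prop:large}.
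\end{proof}

\subsection{Non-existence for the SIPM equation when $\beta=2$}

At $\beta=2$ the estimate \eqref{eq:I} gains nothing. The equation is local, however, and each level curve can be studied separately.

\begin{theorem}\label{thm:two}
Let $\beta=2$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. For $j_0$ large, the datum $\rho_0\in C^\infty(\TT^2)$ given for $|x_2|\le\pi$ by
\[
\rho_0(x)=\sin\Big(x_2-\sum_{j\ge j_0}e^{-j}\,\chi\big(j^3(x_2-1/j)\big)\cos(jx_1)\Big)
\]
has no classical solution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $j_0$ large the terms of the sum have disjoint supports, and $\partial_2\rho_0>1/2$ for $|x_2|\le1/2$. Suppose that a classical solution exists. On a time interval $[0,t_0]$ independent of $j$, the level set $\rho=\sin(1/j)$ in this strip is a graph $x_2=1/j+W(x_1,t)$. Here $W$ is bounded uniformly in $j$, and $W(x_1,0)=e^{-j}\cos(jx_1)$. Let $\alpha(x_1,t)$ be the value of $\partial_2\rho$ on the graph. Then $\alpha\ge1/4$ and $|\alpha_t|\le C$, uniformly in $j$. On the graph $\psi=\partial_1\rho=-\alpha\,\partial_1W$, and so
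\[
W_t=v_2-v_1\partial_1W=\partial_{x_1}\big[\psi(x_1,1/j+W,t)\big]=-\partial_1(\alpha\,\partial_1W).
\]
Apply Lemma~\ref{lem:convex} on $\TT$ with $S=-\partial_1\alpha\partial_1$, $\cA=0$ and $F=0$. We get $\nu'\ge-C\nu$ and $\nu(0)\ge j^2/4$. Hence $\|W(t_0)\|\ge\exp(-j+cj^2)$, which is impossible for large $j$.
\end{proof}

\section{The Gevrey threshold for the SIPM equation}\label{sec:gevrey}

By a $G^\sigma$ solution we mean a solution in $L^\infty(0,T;G^\sigma_{R'})$ for some $T,R'>0$.

\begin{theorem}\label{thm:gevrey}
Let $0<\beta\le2$, $\sigma\ge1$ and $R>0$. If $\sigma\beta\le1$, every datum in $G^\sigma_R$ has a $G^\sigma$ solution. If $\sigma\beta>1$, the data which have a $G^\sigma$ solution form a meagre subset of $G^\sigma_R$.
\end{theorem}

The first assertion is not new. It is \cite[Theorem 3.1]{FSW}, which gives local existence and uniqueness in $G^\sigma$, $1\le\sigma\le1/\beta$, for every divergence free law with $|m(\xi)|\le C|\xi|^\beta$ and $0<\beta\le1$. The second assertion shows in particular that for $\beta>1$ generic analytic data have no analytic solution.

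\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
Let $\gamma=1/\sigma<\beta$. The data which have a solution on $[0,1/n]$ bounded by $n$ in $G^\sigma_{1/n}$ form a closed subset of $G^\sigma_R$, by compactness. Suppose that this set contains a ball, centered at a non-constant $\bar\rho$.

The vectors $m(1,0)$ and $m(1,1)$ are independent. So for one of these two frequencies $\omega$, the function $-m(\omega)\cdot\nabla\bar\rho$ does not vanish identically. It has mean zero, so there is a trigonometric polynomial $\varphi$ with $-\int(m(\omega)\cdot\nabla\bar\rho)\varphi^2>0$. Fix $C_0>R|\omega|^\gamma$. For large $N$ there are solutions $\rho^{(1)},\rho^{(2)}$, obeying the above bound, with data $\bar\rho+e^{-C_0N^\gamma}\varphi\cos(N\omega\cdot x)$ and $\bar\rho$.

Let $W=\rho^{(1)}-\rho^{(2)}$ and $\varrho=(\rho^{(1)}+\rho^{(2)})/2$. Then $W_t=(S+\cA)W$, where
\[
S=-\frac12\sum_i\big((\partial_i\varrho)M_i+M_i(\partial_i\varrho)\big),\qquad
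\cA=-M\varrho\cdot\nabla-\frac12\sum_i[\partial_i\varrho,M_i].
\]
All $x$-derivatives of $\varrho$ and $\varrho_t$ are bounded uniformly in $N$. The operator $S$ has order $\beta$, and $\cA$ has order $1$ because $\beta\le2$. So $S_t+[S,\cA]$ has order $\beta$, and Lemma~\ref{lem:convex} gives
\[
\frac d{dt}\log\|W\|=\nu,\qquad\nu'\ge-C\,\frac{\|W\|_{H^{\beta/2}}^2}{\|W\|^2}.
\]
By the choice of $\varphi$ we have $\nu(0)\ge cN^\beta$ for large $N$.

If $C_1$ is large, the Gevrey bound shows that the frequencies of $W$ above $C_1N$ have $H^{\beta/2}$ norm at most $\|W(0)\|$. Thus $\|W\|_{H^{\beta/2}}^2\lesssim N^\beta\|W\|^2$ as long as $\|W\|\ge\|W(0)\|$. By continuity, $\nu\ge cN^\beta/2$ on an interval $[0,t_0]$ independent of $N$. Hence
\[
\log\|W(t_0)\|\ge-C_0N^\gamma-C+ct_0N^\beta/2\to\infty,
\]
which is a contradiction.
\end{proof}

Three questions are left open. We do not treat solutions below the Lipschitz threshold for the velocity, such as $H^r$ solutions with $2<r\le2+\beta$, to which the Lipschitz ill-posedness of \cite{FGSV} also applies. For $\beta>1$ and Gevrey data we exclude Gevrey solutions, but not all classical ones. For $\beta=2$ we do not know whether the conclusion of Theorem~\ref{thm:two} is generic in $C^\infty$.

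\appendix
\section{Proof of the logarithmic convexity inequality}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Since $\langle\cA W,W\rangle=0$, we have $\frac12\frac d{dt}\|W\|^2=\nu\|W\|^2+\langle F,W\rangle$, which gives the first bound. The symmetry of $S$ gives $\frac d{dt}\langle SW,W\rangle=\langle S_tW,W\rangle+2\langle SW,W_t\rangle$. As $(S-\nu)W$ is orthogonal to $W$, it follows that
\begin{align*}
\|W\|^2\nu'&=\langle S_tW,W\rangle+2\langle(S-\nu)W,W_t\rangle\\
&=\langle S_tW,W\rangle+2\|(S-\nu)W\|^2+2\langle SW,\cA W\rangle+2\langle(S-\nu)W,F\rangle.
\end{align*}
The last term is at least $-\|(S-\nu)W\|^2-\|F\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{BCM} R. Bianchini, D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Non existence and strong ill-posedness in $H^2$ for the stable IPM equation}, arXiv:2410.01297.

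\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou and S. Wang, \emph{Sharp asymptotic stability of the IPM equation in $\RR^2$ via isopycnal coordinates}, arXiv:2611.06241.

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{CCCGW} D. Chae, P. Constantin, D. C\'ordoba, F. Gancedo and J. Wu, \emph{Generalized surface quasi-geostrophic equations with singular velocities}, Comm. Pure Appl. Math. 65 (2012), 1037--1066.

\bibitem{CJO} D. Chae, I.-J. Jeong and S.-J. Oh, \emph{Illposedness via degenerate dispersion for generalized surface quasi-geostrophic equations with singular velocities}, arXiv:2308.02120.

\bibitem{Ch} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 517--542.

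\bibitem{FGSV} S. Friedlander, F. Gancedo, W. Sun and V. Vicol, \emph{On a singular incompressible porous media equation}, J. Math. Phys. 53 (2012), 115602.

\bibitem{FSW} S. Friedlander, A. Suen and F. Wang, \emph{Ill/well-posedness of non-diffusive active scalar equations with physical applications}, arXiv:2212.01835.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III, IV}, Springer, 1985.

\bibitem{LMX} N. Lerner, Y. Morimoto and C.-J. Xu, \emph{Instability of the Cauchy--Kovalevskaya solution for a class of nonlinear systems}, Amer. J. Math. 132 (2010), 99--123.

\bibitem{Me} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441.

\bibitem{NT} K. Ndoumajoud and B. Texier, \emph{On M\'etivier's Lax--Mizohata theorem and extensions to weak defects of hyperbolicity. Part one}, arXiv:2012.08222.

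\end{thebibliography}

\end{document}
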